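\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}

\def\Ad{{\rm Ad}}
\def\a{{\mathfrak a}}
\def\p{{\mathfrak p}}
\def\k{{\mathfrak k}}
\def\g{{\mathfrak g}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}

\begin{document}

\title[The restriction theorem for invariant psh functions]{A short proof of the restriction theorem for invariant plurisubharmonic functions on Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification (2020):} 32M15, 32U05, 32A07}
\thanks{{\it Key words}: bounded symmetric domains, Reinhardt domains, Levi form}

\begin{abstract}
Let $D$ be a Stein $K$-invariant domain in an irreducible Hermitian symmetric space $G/K$ of non-compact type. Geatti and Iannuzzi proved that a $K$-invariant function on $D$, smooth or not, is (strictly) plurisubharmonic exactly when its restriction to a maximal polydisk is. We give a short proof, based on the equivariance of the Euclidean gradient and on monotonicity along explicit arcs. The Bedford--Dadok classification of Stein invariant domains follows from the same lemmas.
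\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible Hermitian symmetric space $G/K$ of non-compact type and rank $r$, and a maximal polydisk $\Delta^r$ through its base point. Each $K$-orbit cuts $\Delta^r$ in a single orbit of the group $\Gamma=T\rtimes\mathcal S_r$ of rotations and permutations of the coordinates. So the $K$-invariant functions on a $K$-invariant open set $D$ correspond to the $\Gamma$-invariant functions on the Reinhardt open set $R:=D\cap\Delta^r$. Plurisubharmonicity passes from $D$ to $R$, and this note is about the converse.

Write $P$ for plurisubharmonic (psh) functions. The superscripts $\infty$ and $+$ mean smooth and strictly psh, and a group in the exponent means invariance. We give a new proof of the main result of Geatti and Iannuzzi \cite[Thm.\,4.13]{GeIa21} (Thm.\,\ref{MAIN} below).

\begin{thmintro}
If $D$ is Stein, then restriction to $R$ maps
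\begin{itemize}
\item[(i)] $P^{\infty,+}(D)^K$ bijectively onto $P^{\infty,+}(R)^\Gamma$,
\item[(ii)] $P(D)^K$ bijectively onto $P(R)^\Gamma$,
\item[(iii)] $P^{\infty}(D)^K$ bijectively onto $P^{\infty}(R)^\Gamma$,
\item[(iv)] $P^{+}(D)^K$ bijectively onto $P^{+}(R)^\Gamma$.
\end{itemize}
\end{thmintro}

As in \cite{GeIa21}, the argument also yields the following result of Bedford and Dadok \cite{BeDa91} (Cor.\,\ref{STEIN}; see also \cite{FeHu93}).

\begin{corintro}
A $K$-invariant domain $D$ is Stein precisely when $R$ is Stein, connected and, in the non-tube case, complete.
\end{corintro}

The only earlier proof of the theorem that we know is the one in \cite{GeIa21}. There the Levi form is computed from a moment map identity. This takes a basis adapted to the roots of $\g^\C$ and a list of bracket relations (Lemmas 2.2 and 2.4), and it leaves constants which are then found from an explicit potential of the Killing metric (Lemma 2.5 and Prop.\,5.1). The shape of $R$ is obtained from the minimum set of an exhaustion and the theory of Stein Reinhardt domains (Prop.\,4.4). Strict positivity is checked inside the Weyl chamber and then on its walls (Thm.\,4.5). Non-smooth functions are reached by global approximation on $D$.

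Two observations replace these steps. First, in the bounded realization $K$ acts linearly. The Euclidean gradient of an invariant function is then equivariant, and one differentiation gives the Levi form (Prop.\,\ref{LEVI}). It shows that a smooth invariant function is psh exactly when its restriction is psh and is monotone along certain arcs in $R$.

Second, this criterion can be read in both directions. Applied to an exhaustion of $D$, it shows that the arcs cannot leave $R$ (Lemma \ref{STABLE}). On a whole arc, the monotonicity of an invariant psh function on $R$ is automatic (Lemma \ref{EXTEND}). The non-smooth case follows by convolution in $\C^r$, and the strict case by subtracting $\varepsilon|x|^2$, so the walls need no attention.

Several ingredients have precedents. Proposition \ref{LEVI} is \cite[Prop.\,3.1]{GeIa21} in other coordinates, and the convexity argument of Lemma \ref{EXTEND} occurs in the proof of \cite[Thm.\,4.5]{GeIa21}. Formula (\ref{HESS}) for the real Hessian is classical; its trace gives the radial part of the Laplacian on $\p$ \cite[Ch.\,II]{Hel84}. Rivin \cite{Riv02} combined divided differences, symmetry and smoothing in a similar way to prove Davis' theorem on invariant convex functions of matrices. The annuli and discs swept out by our arcs appear in the description of the polynomial hulls of $K$-orbits, for which see Kaup and Zaitsev \cite{KaZa03} and Gichev \cite{Gic07}. No result of these papers is used.

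Apart from textbook facts on psh functions, the proof of the theorem needs only the three standard statements (a), (b), (c) of Section 2, all of which are also used in \cite{GeIa21}. It does not depend on the classification of symmetric spaces. The appendix derives the version of the theorem on a Cartan subspace.

\section{Preliminaries}

Let $\g=\k\oplus\p$ be the Cartan decomposition, with involution $\theta$, and let $I_0$ be the complex structure of $\p$. The adjoint action of $K$ on $\p$ is complex linear. A positive multiple $\langle\,,\rangle$ of the Killing form is an inner product on $\p$, invariant under $K$ and $I_0$. The Harish-Chandra embedding identifies $G/K$, biholomorphically and $K$-equivariantly, with a bounded domain in $(\p,I_0)$. From now on $D$ is a $K$-invariant open subset of this domain.

Fix a maximal abelian subspace $\a\subset\p$, with Weyl group $W$ and positive restricted roots $\Sigma^+$. Setting $\p[\alpha]=\{X-\theta X: X\in\g^\alpha\}$, one has the orthogonal decomposition $\p=\a\oplus\bigoplus_{\alpha\in\Sigma^+}\p[\alpha]$. For $X\in\g^\alpha$, the vectors $P=X-\theta X\in\p[\alpha]$ and $Y=X+\theta X\in\k$ satisfy
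\begin{equation}\label{BRACKET}
[H,Y]=\alpha(H)P\qquad\text{for all }H\in\a .
\end{equation}

\medskip\noindent
(a) {\it Restricted roots} (\cite{Moo64}, \cite{RoVe73}). For a suitable scaling of $\langle\,,\rangle$, the space $\a$ has an orthonormal basis $A_1,\dots,A_r$, with dual basis $e_1,\dots,e_r$, such that $\Sigma^+$ consists of the $2e_j$, the $e_j\pm e_l$ with $j<l$ and, in the non-tube case only, the $e_j$. The group $W$ consists of all signed permutations, and
\begin{equation}\label{CPLX}
I_0\a=\textstyle\bigoplus_j\p[2e_j],\qquad I_0\p[e_j+e_l]=\p[e_j-e_l],\qquad I_0\p[e_j]=\p[e_j].
\end{equation}

\medskip\noindent
(b) {\it The polydisk} (\cite{Wol72}). Use the basis $A_1,\dots,A_r$ to identify $\a\oplus I_0\a$ with $\C^r$, and $\a$ with $\R^r$. Then $G/K\cap\C^r=\Delta^r$, and the rotation group $T=(S^1)^r$ is induced by a torus of $K$. Every $K$-orbit in $\p$ meets $\a$ in exactly one $W$-orbit, hence it meets $\C^r$ in exactly one $\Gamma$-orbit. In particular every $\Gamma$-invariant function on $R=D\cap\C^r$ has a unique $K$-invariant extension to $D$.

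\medskip\noindent
(c) {\it The smooth Chevalley theorem} (\cite{Dad82}). A $K$-invariant function on $\p$ is smooth if its restriction to $\a$ is smooth. After multiplication by invariant cut-off functions, the same holds for $D$ and $D\cap\a$.

\medskip
Psh functions take values in $[-\infty,\infty)$. We admit the constant $-\infty$; by Corollary \ref{STEIN}, excluding it would not affect the theorem. A function $f$ is {\it strictly psh} if it is locally the sum of a psh function and a smooth function with positive definite Levi form. Equivalently, on each relatively compact open subset, $f-\varepsilon|x|^2$ is psh for some $\varepsilon>0$. As $|x|^2$ is invariant, this agrees with the definition of $P^+$ by invariant summands in \cite{GeIa21}. For smooth $f$ it means that the Levi form is positive definite.

\section{The Levi form from the Euclidean gradient}

Let $f$ be a smooth function on $D$. Denote by $S$ its Euclidean Hessian at a point $x$, viewed as a symmetric operator on $\p$, and set
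$$L:=S+I_0^{-1}SI_0 .$$
Then $\langle Lv,v\rangle$ is the Laplacian of $\zeta\mapsto f(x+\zeta v)$ at $\zeta=0$. So $L$ represents the Levi form, and $f$ is psh if and only if $L\geq0$ everywhere.

Call $t\in\R^r$ {\it regular} if its coordinates are positive and distinct, and write $f_j=\partial f/\partial t_j$.

\begin{prop}\label{LEVI}
Let $f$ be smooth and $K$-invariant, and let $t\in R$ be regular. At the point $t$, the operator $L$ preserves $\C^r$, where it represents the Levi form of $f|_R$. On the other summands of $\p$ it is a scalar:
$$L=2\,\frac{t_jf_j-t_lf_l}{t_j^2-t_l^2}\ \text{ on }\ \p[e_j\pm e_l],\qquad\quad L=2\,\frac{f_j}{t_j}\ \text{ on }\ \p[e_j].$$
\end{prop}

\begin{proof}
No root vanishes at $t$. By (\ref{BRACKET}), the tangent space $[\k,t]$ of the orbit therefore contains every $\p[\alpha]$. The gradient is orthogonal to the orbit, so $\nabla f(t)=\sum_jf_jA_j\in\a$.

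For $Y\in\k$, differentiate the identity $\nabla f(\Ad_{\exp sY}\,t)=\Ad_{\exp sY}\nabla f(t)$ at $s=0$. This gives $S[Y,t]=[Y,\nabla f(t)]$, and so, by (\ref{BRACKET}),
\begin{equation}\label{HESS}
S=\frac{\alpha(\nabla f(t))}{\alpha(t)}\quad\text{on }\ \p[\alpha].
\end{equation}
Being symmetric, $S$ also preserves $\a$. Now (\ref{CPLX}) shows that $L$ preserves $\C^r$, that it equals $2f_j/t_j$ on $\p[e_j]$, and that on $\p[e_j\pm e_l]$ it equals
\[
\frac{f_j+f_l}{t_j+t_l}+\frac{f_j-f_l}{t_j-t_l}=2\,\frac{t_jf_j-t_lf_l}{t_j^2-t_l^2}\,.\qedhere
\]
\end{proof}

The regular points are dense in $R\cap\R^r_{>0}$, and their $K$-orbits are dense in $D$. By continuity and invariance, the proposition gives the following criterion, in which $D$ need not be Stein.

\begin{cor}\label{CRIT}
A smooth $K$-invariant function $f$ on $D$ is psh if and only if $f|_R$ is psh and, at every $t\in R\cap\R^r_{>0}$,
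\begin{itemize}
\item[(A)] $t_jf_j-t_lf_l\geq0$ whenever $t_j>t_l$;
\item[(B)] in the non-tube case, $t_jf_j\geq0$ for all $j$.
\end{itemize}
\end{cor}

\section{Psh functions on $D$ vs.\ psh functions on $R$}

To each inequality of Corollary \ref{CRIT} at a point $t\in\R^r_{>0}$ we attach an {\it arc} $\gamma:[\tau_0,1]\to\R^r$, ending at $\gamma(1)=t$.
\begin{itemize}
\item[(A)] For $t_j>t_l$, the point $\gamma(\tau)$ is obtained from $t$ by replacing $(t_j,t_l)$ with $(\tau t_j,\,t_l/\tau)$. Here $\tau_0=\sqrt{t_l/t_j}$, the value at which these two coordinates become equal.
\item[(B)] In the non-tube case, $\gamma(\tau)$ is obtained from $t$ by replacing $t_j$ with $\tau t_j$. Here $\tau_0=0$.
\end{itemize}
In both cases, for smooth $f$,
\begin{equation}\label{DERIV}
\tau\tfrac{d}{d\tau}f(\gamma(\tau))\ \text{ is the left-hand side of the inequality, evaluated at }\gamma(\tau).
\end{equation}
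We call $R$ {\it stable} if it contains every arc ending at a point of $R\cap\R^r_{>0}$.

\begin{lem}\label{EXTEND}
Suppose that $R$ is stable. Then the $K$-invariant extension $f$ of any $u\in P^\infty(R)^\Gamma$ belongs to $P^\infty(D)^K$.
\end{lem}

\begin{proof}
By (c), $f$ is smooth. Let $\gamma$ be an arc ending at $t\in R$. Its defining formula makes sense for complex $\tau$. As $R$ is stable and $T$-invariant, this formula maps a neighbourhood of $\{\tau_0\leq|\tau|\leq1\}$ holomorphically into $R$. So $u\circ\gamma$ is a radial subharmonic function.

For real $\tau$ put $\varphi(\tau)=\tau\frac{d}{d\tau}u(\gamma(\tau))$. The Laplacian of $u\circ\gamma$ is $\varphi'(\tau)/\tau$, hence $\varphi$ is non-decreasing. Moreover $\varphi(\tau_0)=0$. In case (A) this follows from (\ref{DERIV}) and the symmetry of $u$, and in case (B) from $\tau_0=0$. Thus $\varphi(1)\geq0$, which is the inequality required at $t$ by Corollary \ref{CRIT}.
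\end{proof}

If $D$ is Stein, averaging a smooth psh exhaustion over $K$ produces a $K$-invariant one, $\rho$. For $c\in\R$ set $D_c=\{\rho<c\}$ and $R_c=R\cap D_c$.

\begin{lem}\label{STABLE}
If $D$ is Stein, then every $R_c$ is stable, and hence so is $R$.
\end{lem}

\begin{proof}
Let $\gamma$ be an arc ending at $t\in R_c$, and let $\sigma\in[\tau_0,1)$ be minimal such that $\gamma((\sigma,1])\subset R$. By Corollary \ref{CRIT} and (\ref{DERIV}), the function $\rho\circ\gamma$ is non-decreasing on $(\sigma,1]$. So $\gamma((\sigma,1])$ lies in the compact set $\{\rho\leq\rho(t)\}\subset D_c$, and therefore $\gamma([\sigma,1])\subset R_c$. Since $R$ is open, minimality forces $\sigma=\tau_0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{MAIN}
Let $D$ be a Stein $K$-invariant open subset of $G/K$. Restriction to $R$ gives bijections
\begin{align*}
&{\rm(i)}\ \ P^{\infty,+}(D)^K\to P^{\infty,+}(R)^\Gamma, &&{\rm(ii)}\ \ P(D)^K\to P(R)^\Gamma,\\
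&{\rm(iii)}\ \ P^{\infty}(D)^K\to P^{\infty}(R)^\Gamma, &&{\rm(iv)}\ \ P^{+}(D)^K\to P^{+}(R)^\Gamma.
\end{align*}
\end{theorem}

\begin{proof}
Restriction preserves each of the four classes, and it is injective by (b). For surjectivity, let $u$ be a $\Gamma$-invariant function on $R$ and let $f$ be its $K$-invariant extension. We claim that
\begin{equation}\label{CLAIM}
u\text{ is psh on }R_{c+1}\quad\Longrightarrow\quad f\text{ is psh on }D_c .
\end{equation}
Indeed, let $\chi_n(z)=n^{2r}\chi(nz)$, where $\chi\geq0$ is a smooth radial function on $\C^r$ with compact support and integral $1$. Since $R_c\Subset R_{c+1}$, for large $n$ the convolutions
$$u_n=\max(u,-n)*\chi_n$$
are smooth and psh on $R_c$, and they decrease to $u$ (see \cite[Thm.\,2.6.3]{Hor90}). They are $\Gamma$-invariant, because $\Gamma$ acts unitarily. By Lemmas \ref{STABLE} and \ref{EXTEND}, their $K$-invariant extensions are psh on $D_c$. These extensions decrease to $f$, which proves (\ref{CLAIM}).

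As $c$ is arbitrary, (ii) follows. Together with (c), it gives (iii). If $u$ is strictly psh, then $u-\varepsilon|z|^2$ is psh on $R_{c+1}$ for some $\varepsilon>0$. By (\ref{CLAIM}), its extension $f-\varepsilon|x|^2$ is psh on $D_c$, which proves (iv). Finally, (i) follows from (iii) and (iv).
\end{proof}

The two applications given in \cite{GeIa21} follow quickly. Recall that $R$ is {\it complete} if, with each point $z$, it contains every $w$ such that $|w_j|\leq|z_j|$ for all $j$.

\begin{cor}[\cite{BeDa91}]\label{STEIN}
A connected $K$-invariant open set $D$ is Stein if and only if $R$ is Stein, connected and, in the non-tube case, complete.
\end{cor}

\begin{proof}
Let $D$ be Stein. Its closed submanifold $R$ is Stein, and is stable by Lemma \ref{STABLE}. A component $R'$ of $R$ is $T$-invariant, so it contains a regular point. For each transposition, an arc of type (A) joins this point to a fixed point of that transposition. Hence $R'$ is $\Gamma$-invariant. By (c), its indicator function extends to a smooth $\{0,1\}$-valued function on the connected set $D$. Thus $R'=R$.

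In the non-tube case, given $z\in R$, choose $t\in R\cap\R^r_{>0}$ with $t_j>|z_j|$ for all $j$, and take $c>\rho(t)$. Following arcs of type (B), one coordinate at a time, we get $\prod_j(0,t_j]\subset R_c$. As $\overline{R_c}\subset R$, the set $R$ is complete.

Conversely, if $R$ is Stein and connected, then the logarithmic image of $R\cap\R^r_{>0}$ is convex (see \cite{JaPf08}). An arc of type (A) corresponds to one half of the segment joining $\log t$ to its image under a transposition, so it lies in $R$. If $R$ is complete, it also contains the arcs of type (B). Hence $R$ is stable. By Lemma \ref{EXTEND}, a smooth $\Gamma$-invariant psh exhaustion of $R$ extends to a psh exhaustion of $D$. So $D\subset\p$ is pseudoconvex, and therefore Stein.
\end{proof}

\begin{cor}[\cite{GeIa21}]
Every $f\in P(D)^K$ is continuous as a map to $[-\infty,\infty)$.
\end{cor}

\begin{proof}
We follow the idea of \cite[Lemma 4.11]{GeIa21}. The map $K\times R\to D$ is proper and onto, so it suffices to show that $u=f|_R$ is lower semicontinuous. After a permutation, write a given point of $R$ as $(z_0',0)$, where no coordinate of $z_0'$ vanishes. Near this point, $u(z',z'')\geq u(z',0)$ by $T$-invariance and the mean value inequality. Near $z_0'$, the function $u(z',0)$ is either identically $-\infty$ or a convex function of the $\log|z_j'|$. In both cases it is continuous, and the claim follows.
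\end{proof}

\section{Appendix: the formulation on the Cartan subspace}

In \cite[Thm.\,4.12]{GeIa21} the theorem is also stated in terms of $\tilde f(a)=f(\exp(a)K)$, defined on $\mathcal D_\a=\{a\in\a:\exp(a)K\in D\}$. In our realization, $\exp(a)K$ is the point $t$ with coordinates $t_j=\tanh a_j$. For smooth invariant $f$ and $u=f|_R$, the chain rule gives
$$\frac{\partial^2\tilde f}{\partial a_j\partial a_l}+2\delta_{jl}\coth(2a_j)\frac{\partial\tilde f}{\partial a_j}
=(1-t_j^2)(1-t_l^2)\Big(\frac{\partial^2u}{\partial t_j\partial t_l}+\frac{\delta_{jl}}{t_j}\frac{\partial u}{\partial t_j}\Big),$$
with both sides extended by continuity to $a_j=0$. The last bracket equals $4\,\partial^2u/\partial z_j\partial\bar z_l$ at $t$.

The class $LogConv^{\infty,+}(\mathcal D_\a)^W$ consists of the smooth $W$-invariant functions for which the matrix on the left is positive definite. So, for Stein $D$, fact (c) and Theorem \ref{MAIN}(i) show that $f\mapsto\tilde f$ maps $P^{\infty,+}(D)^K$ bijectively onto this class.

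The other three classes of \cite{GeIa21} are built from this one. On a Stein manifold every psh function is a decreasing limit of smooth strictly psh functions \cite[Thm.\,5.5]{FoNa80}, and these may be averaged over $K$. Hence the decreasing limits of functions in $LogConv^{\infty,+}(\mathcal D_\a)^W$ correspond to $P(D)^K$, and the smooth ones among them to $P^\infty(D)^K$. The last class consists of the functions which, on each relatively compact invariant open set, are the sum of such a limit and a function of class $LogConv^{\infty,+}$. Applying the above to the Stein sets $D_c$ shows that it corresponds to $P^+(D)^K$.

\end{document}
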